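\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Kx}{K[[X]]}

\begin{document}
\title[A prime isoartinian ring need not be noetherian]{A short proof that a prime isoartinian ring\\ need not be noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring is called right isoartinian when, in each descending chain of right ideals, all terms from some point on are isomorphic. Nazemian and Yazdonov recently found, over any field, a prime ring that is isoartinian on both sides and noetherian on neither. We give a short proof of their theorem for the same ring. Their separate analyses of right and left ideals are replaced by one argument, based on the fact that two submodules with the same simple projective quotient are isomorphic.
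\end{abstract}
\maketitle

\section{Introduction}

All rings have an identity, and modules are unital and on the right unless we say otherwise. A module is \emph{isoartinian}, in the sense of Facchini and Nazemian~\cite{FN}, if in any chain of submodules
\[
M_1\supseteq M_2\supseteq M_3\supseteq\cdots
\]
all but finitely many terms are isomorphic to one another. A ring is \emph{right isoartinian} if it has this property as a right module over itself, and similarly on the left.

By \cite[Theorem~4.6]{FN}, a semiprime right isoartinian ring is right noetherian precisely when its right Goldie dimension is finite, and by \cite[Corollary~4.8]{FN} this always happens for commutative rings. Nazemian and Yazdonov~\cite{NY} showed that it can fail for noncommutative ones. This note gives a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{NY}}]\label{thm:main}
For every field $K$, the ring $R$ of Definition~\ref{def:R} is
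\begin{enumerate}[label=\textup{(\arabic*)}]
\item prime, and hence semiprime;
\item isoartinian on the right and on the left;
\item noetherian neither on the right nor on the left.
\end{enumerate}
\end{theorem}

The substance of the theorem is (2). The ring $R$ consists of operators on $\Kx$ and contains the ideal $\F$ of operators of finite rank. As in~\cite{NY}, the main step is to show that a one-sided ideal not contained in $\F$ is isomorphic to $R$. There this is done twice, by constructing operators with a prescribed image for right ideals and with a prescribed kernel for left ideals. We construct no such operators. We observe that the ideal is reached from $R$ by finitely many steps with a simple projective quotient, and that such a step does not change the isomorphism class. The argument is the same on both sides.

The closest earlier work we know is that of Iovanov and Sistko~\cite{IS} on the Jacobson algebra $J=K\langle x,y\rangle/(yx-1)$. They show that a left ideal of $J$ is either a direct sum of copies of one simple projective module $S$ or is isomorphic to $J$; it follows that $J$ is left isoartinian too. They split off copies of $S$ and use $J\cong J\oplus S$, as we do. Their proof also uses a polynomial $p$ in the left ideal and a computation showing that $J/Jp$ has finite length. For $R$ no such computation is needed, because $R/\F$ is a field. Our Lemma~\ref{lem:step} is an easy instance of the cancellation of simple modules from direct sums (see Evans~\cite{Ev}), and we prove it directly.

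The only outside results we use are the universal property of localization and the following textbook fact \cite[Section~9]{AF}.
\begin{enumerate}[label=\textup{(SS)}]
\item If $S$ is a simple module, then any sum of submodules isomorphic to $S$ is isomorphic to a direct sum $S^{(\kappa)}$ for some cardinal $\kappa$. Each submodule and each quotient of $S^{(\kappa)}$ is isomorphic to $S^{(\lambda)}$ for some $\lambda\le\kappa$.
\end{enumerate}

\section{The ring \texorpdfstring{$R$}{R}}\label{sec:ring}

Fix a field $K$. Put $V=\Kx$ and $E=\operatorname{End}_K(V)$, and let $\F$ be the ideal of $E$ formed by the operators of finite rank. For $u\in\Kx$ let $M_u\in E$ be multiplication by $u$. Let $\delta(v)$ denote the constant term of $v\in V$, and define $D\in E$ by $D(v)=(v-\delta(v))/X$. Then
\[
DM_X=1,\qquad\text{while}\qquad e:=1-M_XD
\]
is the rank one projection $v\mapsto\delta(v)\cdot1$.

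\begin{definition}[\cite{NY}]\label{def:R}
$R=\{\,D^NM_u+f:\ N\ge0,\ u\in\Kx,\ f\in\F\,\}$.
\end{definition}

A closely related ring of operators appears in an example of Bergman; see \cite[Example~4.26]{Go}.

\begin{proposition}\label{prop:field}
$R$ is a subring of $E$ containing $\F$, and $R/\F$ is isomorphic to the field $K((X))$.
\end{proposition}

\begin{proof}
The ring $E/\F$ is nonzero, since $V$ is infinite-dimensional. As $e\in\F$, the ring homomorphism $\Kx\to E/\F$, $u\mapsto M_u+\F$, sends $X$ to a unit with inverse $D+\F$. So it extends to a ring homomorphism
\[
K((X))=\Kx[X^{-1}]\longrightarrow E/\F,\qquad X^{-N}u\longmapsto D^NM_u+\F,
\]
which is injective because $K((X))$ is a field. By definition, $R$ is the preimage in $E$ of the image of this homomorphism.
\end{proof}

\section{Primeness and the noetherian conditions}\label{sec:prime}

For $w\in V$ and a linear form $\psi$ on $V$, let $\theta_{w,\psi}\in\F$ be the operator $v\mapsto\psi(v)w$. Every element of $\F$ is a finite sum of such operators, and $e=\theta_{1,\delta}$.

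\begin{proposition}\label{prop:prime}
The ring $R$ is prime, $\F=ReR$, and the modules $eR$ and $Re$ are simple.
\end{proposition}

\begin{proof}
Given $0\ne a\in R$, choose $p\in V$ and a linear form $\varphi$ with $\varphi(a(p))=1$. Then
\begin{equation}\label{eq:theta}
\theta_{w,\varphi}\,a\,\theta_{p,\psi}=\theta_{w,\psi}\qquad\text{for all $w$ and $\psi$.}
\end{equation}
So every nonzero ideal of $R$ contains $\F$. Thus $\F=ReR$, and a product of two nonzero ideals contains $e^2=e\neq0$, which means that $R$ is prime.

By \eqref{eq:theta}, $e=sat$ with $s=\theta_{1,\varphi}$ and $t=\theta_{p,\delta}$. Note that $se=\varphi(1)e$ and $et=\delta(p)e$. If $a\in eR$, then $e=seat=\varphi(1)at\in aR$. If $a\in Re$, then $e=saet=\delta(p)sa\in Ra$. Hence each of $eR$ and $Re$ is generated by any of its nonzero elements.
\end{proof}

The next statement is the classical observation that a ring with a one-sided inverse that is not two-sided cannot be noetherian; see Jacobson~\cite{Ja}.

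\begin{proposition}\label{prop:notnoeth}
Neither $R_R$ nor ${}_RR$ is noetherian.
\end{proposition}

\begin{proof}
Since $DM_X=1$, the endomorphisms $r\mapsto Dr$ of $R_R$ and $r\mapsto rM_X$ of ${}_RR$ are surjective and send $e$ to $0$. The kernels of the powers of a surjective, non-injective endomorphism form a strictly ascending chain.
\end{proof}

\section{The right and left ideals of \texorpdfstring{$R$}{R}}\label{sec:ideals}

We treat both sides at once by working with any ring that shares a few properties with $R$.

\begin{lemma}\label{lem:step}
Let $T$ be a ring and $S$ a simple module such that $T_T\cong T_T\oplus S$. If $M\cong T_T$ and $B$ is a submodule of $M$ with $M/B\cong S$, then $B\cong T_T$.
\end{lemma}

\begin{proof}
By hypothesis, $S$ is projective and $M$ has a submodule $B'\cong T_T$ with $M/B'\cong S$. We may assume $B\ne B'$. Both submodules are maximal, so $B+B'=M$. With $C=B\cap B'$ we obtain
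\[
B/C\cong M/B'\cong S\qquad\text{and}\qquad B'/C\cong M/B\cong S.
\]
Since $S$ is projective, $B\cong C\oplus S\cong B'\cong T_T$.
\end{proof}

\begin{theorem}\label{thm:ideals}
Let $T$ be a ring with elements $x,y$ such that $yx=1$. Put
\[
S=(1-xy)T,\qquad I=T(1-xy)T,
\]
and suppose that $S$ is a simple module and $T/I$ is a division ring. Let $A$ be a right ideal of $T$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $A\subseteq I$, then $A\cong S^{(\kappa)}$ for some cardinal $\kappa$.
\item If $A\not\subseteq I$, then $A\cong T_T$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $I=\sum_{t\in T}tS$, and each $tS$ is zero or isomorphic to $S$. By (SS), all submodules and quotients of $I_T$ are direct sums of copies of $S$. This gives (a).

(b) The element $xy$ is idempotent, and $xyT=xT$ because $x=xyx$. Also $t\mapsto xt$ is injective. Therefore $T_T=xT\oplus S\cong T_T\oplus S$, and Lemma~\ref{lem:step} applies to $T$ and $S$.

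As $T/I$ is a division ring, $A+I=T$. So $T/A$ is a quotient of $I_T$, and thus a direct sum of copies of $S$. The sum is finite, since $T/A$ is cyclic. Hence there is a chain of right ideals
\[
T=B_0\supset B_1\supset\dots\supset B_n=A\qquad\text{with}\quad B_i/B_{i+1}\cong S .
\]
By Lemma~\ref{lem:step}, $B_i\cong T_T$ implies $B_{i+1}\cong T_T$. Thus $A\cong T_T$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (3) were proved in Section~\ref{sec:prime}. For (2), Propositions~\ref{prop:field} and~\ref{prop:prime} show that the hypotheses of Theorem~\ref{thm:ideals} hold for
\[
(T,x,y)=(R,M_X,D)\qquad\text{and}\qquad (T,x,y)=(R^{\mathrm{op}},D,M_X).
\]
Indeed, in both cases $yx=1$ and $1-xy=e$ in $T$, so $I=\F$; and $S$ is $eR$ in the first case and $Re$ in the second. It therefore suffices to show that a ring $T$ as in Theorem~\ref{thm:ideals} is right isoartinian.

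Let $A_1\supseteq A_2\supseteq\cdots$ be right ideals of $T$. If none of them lies in $I$, then all are isomorphic to $T_T$. Otherwise some $A_m$ lies in $I$, so $A_m\cong S^{(\kappa_m)}$ for a cardinal $\kappa_m$. Applying (SS) repeatedly gives cardinals $\kappa_m\ge\kappa_{m+1}\ge\cdots$ with $A_i\cong S^{(\kappa_i)}$ for all $i\ge m$. A non-increasing sequence of cardinals is eventually constant, so the $A_i$ are isomorphic from some point on.
\end{proof}

\begin{remark}
Iterating $R_R\cong R_R\oplus eR$ gives $R_R\cong R_R\oplus(eR)^n$ for every $n$. So $R_R$ has infinite Goldie dimension, as \cite[Theorem~4.6]{FN} requires. The isomorphism that makes $R$ isoartinian is thus also what prevents it from being noetherian.
\end{remark}

\end{document}
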